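# A one-page proof of the robust active clustering theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eriksson, Dasarathy, Singh and Nowak showed that their algorithm RAcluster recovers a balanced hierarchy on $N$ items, down to clusters of size $O(\log N)$, from $O(N\log^2N)$ similarities, even when a random constant fraction of the similarities is corrupted. We give a short proof for the same algorithm over the same range of parameters. The proof never studies the distribution of the algorithm's votes. One counting property of the samples makes both voting rounds correct deterministically, and one tail bound shows that this property holds.

## 1. Previous work and what is new

The result in question is the main theorem of Eriksson, Dasarathy, Singh and Nowak [1, Theorem 4.2]. Their algorithm splits each cluster by two rounds of voting, and their proof follows the rounds:

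- It bounds the conditional means of the first vote and proves concentration (Lemma 2 of [1]).
- It carries the resulting error probability into the conditional means of the second vote and proves concentration again (Lemma 3 of [1]). This step introduces a second sample-size requirement and uses a hypothesis, A1, that ties the noise rate to the failure probability.
- It allocates failure probabilities to items and then to clusters, counting the clusters through the depth of the tree.

I know of no other proof. Related results use different models. Without noise, $O(N\log N)$ triplet queries suffice, by Pearl and Tarsi [2]. Emamjomeh-Zadeh and Kempe [3] obtain the same order when every query, even a repeated one, has fresh independent noise. Krishnamurthy, Balakrishnan, Xu and Singh [4] use $O(N\log^2N)$ similarities, assuming a gap between expected similarities and subgaussian noise. Ghoshdastidar, Perrot and von Luxburg [5] treat a Gaussian model. None of these covers the permanent, arbitrarily valued corruptions allowed in [1].

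**What is new** is the proof in Section 3. Call $z$ a *witness* for $x,y$ if its similarities to both are uncorrupted. Both voting rounds turn out to need only that the samples contain enough witnesses. This simplifies the argument in three ways.

1. **No error probability passes between rounds.** There is one tail bound, one sample-size requirement and one union bound. Hypothesis A1 is not needed.
2. **Dependence between votes does not matter.** Lemmas 2 and 3 of [1] apply Hoeffding's inequality to votes that are not independent. An item sampled twice reuses the same noisy similarities, and all second-round votes share the first-round sample. Completing that argument requires additional steps, which ours does not need.
3. **The similarity values play no part in the probability estimate.** The theorem therefore holds even if an adversary chooses the corrupted values after seeing all the algorithm's random choices.

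The algorithm and the depth estimate are from [1], where witnesses are implicit in the factor $(1-q)^2$. Voting along paths of length two, with a union bound over all pairs, also appears in flat clustering [6, Lemma 1]. The only external result we use is Hoeffding's lemma.

## 2. The theorem

**Model.** An unknown rooted binary tree has a set $X$ of $N$ items as its leaves. A *cluster* is the set of leaves below a node. The *leader* of three distinct items is the one that lies outside some cluster containing the other two.

Each pair $xy$ has a symmetric similarity $\sigma(x,y)$. We write $\operatorname{outlier}(x,y,z)=z$ if
$$\sigma(x,y)>\max\{\sigma(x,z),\sigma(y,z)\},$$
and likewise for $x$ and $y$. Each pair is *good* ("consistent" in [1]) independently, with probability at least $1-q$. The only assumption on $\sigma$ is this:

> If $xy$, $xz$ and $yz$ are all good, then $\operatorname{outlier}(x,y,z)$ is the leader of $x,y,z$.

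**Algorithm** [1, Algorithms 2 and 3]. The parameters are an integer $m\ge1$ and a threshold $\gamma\in(0,1/2)$. The procedure $\operatorname{split}(C)$ draws a seed $s$ and two lists $V,A$ of $m$ items each. All draws are uniform in $C$, with replacement, and independent of each other and of the good pairs. It then holds two votes.

1. For $x\in C$ and each entry $y\neq x$ of $A$, delete all copies of $x$ and $y$ from $V$. Let $c(x,y)$ be the proportion of the remaining entries $z$ with $\operatorname{outlier}(x,y,z)=z$.
2. For $x\in C$, delete all copies of $x$ and $s$ from $A$. Let $a(x)$ be the proportion of the remaining entries $y$ for which $c(x,y)$ and $c(s,y)$ are both above $\gamma$ or both below $\gamma$.

Each deletion applies only to the proportion being computed, and a proportion of an empty list is taken to be $0$. The procedure returns $\{x\in C:a(x)\ge1/2\}$ and its complement in $C$. RAcluster starts from $X$, recursively splits every set with more than $2m$ items, and outputs all the sets obtained.

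**Parameters.** Fix $0<\eta\le1/2$ and put $p=(1-q)^2$. We assume hypothesis A2 of [1]:
$$1-p<\gamma<p\eta .$$
Define
$$\varepsilon=\min\{\gamma-(1-p),\ p\eta-\gamma\},\qquad \alpha=\frac1{\ln\frac1{1-\eta}} .$$
Adding the two terms in the minimum gives
$$0<2\varepsilon\le\tfrac32p-1\le\tfrac12. \tag{1}$$
A non-leaf cluster $C$ is *balanced* if each child has at least $\eta|C|$ items. It is *splittable* if it is balanced and $|C|>2m$.

**Theorem 1.** *Let $0<\delta<1$ and $m\ge\frac{9}{4\varepsilon^2}\ln\frac{2N}{\delta}$. With probability at least $1-\delta$, both of the following hold.*

*(a) RAcluster outputs every cluster whose proper ancestors are all splittable.*

*(b) If all clusters with more than $2m$ items are balanced, then RAcluster outputs all of them, outputs only true clusters, and reads at most $2\alpha mN\ln N$ similarities.*

Taking $m=\lceil k_0\ln(8N/\delta)\rceil$ with $k_0=9/(4\varepsilon^2)$ gives Theorem 4.2 of [1], with $O(N\log^2N)$ similarities. Section 4 shows that the balance of ancestors, used tacitly in [1], is necessary. It also recovers the value of $k_0$ derived there.

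## 3. The proof

For items $x,y$, possibly equal, a *witness for $x,y$* is an item $z\notin\{x,y\}$ such that $xz$ and $yz$ are good.

Let $C$ be a splittable cluster. Call a list of items of $C$ *typical* if, for all $x,y\in C$:

- **(T1)** for each child of $C$, the witnesses for $x,y$ in that child make up more than a proportion $\gamma$ of the list;
- **(T2)** the non-witnesses make up less than a proportion $\gamma$ of the list.

**Lemma 2.** *If $V$ and $A$ are typical, then $\operatorname{split}(C)$ returns the two children of $C$.*

*Proof.* Deleting $x$ and $y$ from a list removes only non-witnesses for $x,y$, so it preserves (T1) and (T2) for that pair.

Let $xy$ be a good pair. For every witness $z$, the test on $x,y,z$ returns the leader. If $x,y$ are in the same child, every witness in the other child is the leader, so $c(x,y)>\gamma$ by (T1). If they are in different children, no witness in $C$ is the leader, so $c(x,y)<\gamma$ by (T2).

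Now let $y$ be an entry of $A$ that is a witness for $x,s$. Then $xy$ and $sy$ are good. By the previous paragraph, $y$ counts towards $a(x)$ exactly when $x$ and $s$ are in the same child. By (T2), such entries are a strict majority. Hence $a(x)\ge1/2$ exactly when $x$ is in the same child as $s$. ∎

We use Hoeffding's lemma [7] in the following form. If $Z$ is the average of $k$ independent $[0,1]$-valued random variables and $\lambda>0$, then
$$\mathbb E e^{-\lambda Z}\le\exp\left(-\lambda\,\mathbb EZ+\frac{\lambda^2}{8k}\right).$$

**Lemma 3.** *Fix $x,y\in C$ and $D\subseteq C$, and put $\mu=p|D|/|C|$. In a random list of $m$ items of $C$, let $F$ be the proportion of entries that lie in $D$ and are witnesses for $x,y$. Then*
$$\Pr(F\le\mu-\varepsilon)\le\tau:=2e^{-4m\varepsilon^2/3}.$$

*Proof.* Let $U$ be the corresponding proportion among all items of $C$. Whether $z$ is a witness depends only on the pairs $xz$ and $yz$. So $U$ is an average of $|C|>2m$ independent indicators, and
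$$\mathbb EU\ge p(|D|-2)/|C|\ge\mu-1/m.$$
Given the good pairs, $F$ is an average of $m$ independent indicators of mean $U$. Therefore
$$\mathbb Ee^{-\lambda F}\le e^{\lambda^2/(8m)}\,\mathbb Ee^{-\lambda U}\le\exp\left(-\lambda\mu+\frac\lambda m+\frac{3\lambda^2}{16m}\right).$$
Markov's inequality with $\lambda=8m\varepsilon/3$ bounds the probability by $e^{8\varepsilon/3}e^{-4m\varepsilon^2/3}$. By (1), $e^{8\varepsilon/3}\le e^{2/3}<2$. ∎

*Proof of Theorem 1.* Draw a seed and two lists in advance for every splittable cluster, to be used if the algorithm reaches that cluster. This does not change the distribution of the run.

In Lemma 3, we have $\mu-\varepsilon\ge\gamma$ when $D$ is a child of $C$, and $\mu-\varepsilon\ge1-\gamma$ when $D=C$. So each of the three inequalities in (T1) and (T2) fails with probability at most $\tau$. There are at most $N-1$ splittable clusters, each with two lists and at most $N(N+1)/2$ choices of $\{x,y\}$. The probability that some list is not typical is thus at most
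$$3N^3\tau\le6N^3\left(\frac{\delta}{2N}\right)^3<\delta .$$

Suppose all the lists are typical. Applying Lemma 2 from the root down gives (a) and the first two claims of (b).

It remains to count similarities. Every pair read by $\operatorname{split}(C)$ has an endpoint in $V$ or $A$, so the call reads at most $2m|C|$ of them. Each level of the recursion therefore reads at most $2mN$. A call at depth $d\ge0$ has $2<|C|\le(1-\eta)^dN$. Since $1-\eta\ge1/2$, this gives $(1-\eta)^{d+1}N>1$, that is, $d+1<\alpha\ln N$. So there are at most $\alpha\ln N$ levels. ∎

## 4. Comparison with the statement in [1]

Nothing in this section is needed for Theorem 1.

### 4.1 Ancestors must be balanced

Theorem 4.2 of [1] speaks of recovering all large balanced clusters. Its proof assumes that their ancestors are balanced too, through its depth bound (Lemma 4 of [1]) and its top-down recursion. Without this assumption the statement is false, even with no noise.

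Take $q=0$, $\eta=1/2$, $\gamma=1/4$ and $m=\Theta(\log N)$. Let the root have children $\{x_0\}$ and $C$, where $C$ is perfectly balanced. With probability tending to $1$, the following all hold in the first call:

- the item $x_0$ is never drawn;
- no item is drawn twice;
- each list has more than $m/4+2$ entries in each child of $C$.

Both lists are then typical for $C$, and the call treats the items of $C$ exactly as $\operatorname{split}(C)$ would. By Lemma 2 it separates the two children of $C$. So the large balanced cluster $C$ is never output.

### 4.2 The cost of unsuccessful runs

Here, as in the proof in [1], similarities are counted on the event that the splits are correct. For a bound on every run and every tree, stop the recursion after $\lfloor\alpha\ln N\rfloor$ levels. The algorithm then always reads at most $2\alpha mN\ln N$ similarities. By the depth estimate above, (a) and (b) are unaffected.

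### 4.3 The constant

The constant $c_0$ in equation (3) of [1] is at least $1/(2\varepsilon^2)$. The proof there requires
$$m\ge\frac1{2\varepsilon^2}\ln\frac{8N^{1+\alpha}}\delta$$
and leads to $k_0=(1+\alpha)c_0$. (Equation (4) of [1] prints a quotient in place of this product, but the requirement it is meant to imply needs the product.)

Our constant $9/(4\varepsilon^2)$ is already smaller when $\eta\le0.24$. A more economical union bound covers every $\eta$.

**Proposition 4.** *Theorem 1 also holds for $m\ge\frac{1+\alpha}{2\varepsilon^2}\ln\frac{8N}{\delta}$.*

*Proof.* Fix a splittable cluster $C$. For each pair $x,y$, the analysis of $c(x,y)$ in Lemma 2 uses only one inequality about $V$. It uses (T1) for the other child if $x,y$ share a child, and (T2) otherwise. Call the pair *exceptional* if that inequality fails. This event has probability at most $\tau$ and is independent of $A$.

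Fix $x\in C$. By Markov's inequality, except with probability $12\tau$, fewer than $m/12$ entries of $A$ form an exceptional pair with $x$. Also, (1) gives $p-\varepsilon>2/3$. So by Lemma 3, except with probability $\tau$, more than $2m/3$ entries of $A$ are witnesses for $x,s$.

Suppose both statements hold for all $x\in C$. Then for each $x$, more than $2m/3-2m/12=m/2$ entries of $A$ are witnesses for $x,s$ and form an exceptional pair with neither. These entries vote correctly, as in Lemma 2. Hence $\operatorname{split}(C)$ fails with probability at most $13\tau|C|$.

By the depth estimate, the splittable clusters whose ancestors are all splittable have total size at most $\alpha N\ln N$. The total failure probability is therefore at most
$$26\,\alpha N\ln N\cdot e^{-4m\varepsilon^2/3}.$$
Since $\alpha\ge1/\ln2$, we have $\frac23(1+\alpha)\ge1+0.43\alpha$. With $u=\alpha\ln(8N)$, the bound is thus at most $3.25\,\delta\,ue^{-0.43u}$.

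We may assume $N>2m$, since otherwise nothing is split. As $m\ge\varepsilon^{-2}\ge16$, we get $u\ge\log_2 256=8$. The function $3.25\,ue^{-0.43u}$ is decreasing for $u\ge8$ and is less than $1$ at $u=8$. So the failure probability is less than $\delta$. The count of similarities is unchanged. ∎
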